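# Grasshoppers are enough: Hive takes time $2^{\Theta(n)}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Hive is a two-player game whose hexagonal pieces must stay connected at all times. Carboni and Muscillo proved that its single-Queen generalization is EXPTIME-complete, using Queens, Grasshoppers, and tall stacks of Beetles. We prove EXPTIME-completeness with Queens and Grasshoppers alone, on positions that can be reached from the empty table by legal play. Our reduction has linear size. Together with a matching upper bound, it shows that the deterministic time complexity of Hive with $n$ pieces per player is $2^{\Theta(n)}$, with no unproved assumption. The same method answers a question of Carboni and Muscillo: two-player Constraint Logic under normal play is EXPTIME-complete on planar AND/OR graphs.

## 1 Introduction

A board game becomes a computational problem once its size is allowed to grow. When play can last exponentially long, the problem is often EXPTIME-complete, as happens for Chess [FL81] and Checkers [Rob84]. Such a classification leaves three questions open: which rules cause the difficulty, whether hard positions can occur in a real game, and how large the exponent is.

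We study these questions for Hive, designed by John Yianni. Each player owns a Queen Bee and several other insects, and tries to surround the opposing Queen. There is no board, but the *One Hive* rule forbids any move that disconnects the pieces. The game is generalized by giving each player $n$ pieces, exactly one of which is a Queen.

**Related work.** Andel and Rin [AR26] proved PSPACE-hardness for reachable positions with many Queens per player. They asked whether fewer piece types would suffice, and remarked that Beetles seem indispensable.

The closest result is due to Carboni and Muscillo [CM26], who proved that the single-Queen game is EXPTIME-complete. Their smallest piece set consists of Queens, Grasshoppers, and Beetles, in stacks of height up to 48. They do not address reachability. Their reduction turns a constraint graph of size $N$ into $O(N^6)$ pieces, which gives a time lower bound of the form $2^{n^\varepsilon}$, while their upper bound is $2^{O(n\log n)}$. They ask for a more compact reduction, and whether two-player Constraint Logic [DH08] is EXPTIME-hard on planar AND/OR graphs when the first player unable to move loses. This convention is discussed by Hearn [Hea06].

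Several of our ingredients have precedents. A Grasshopper that records a bit by jumping along a row comes from [CM26]. Both Hive papers release pieces by closing cycles, and our losing moves play the role of the selfmate hexes of [AR26]. Our networks are a variant of the Constraint Logic and sliding tokens of Hearn and Demaine [HD05], and the locking of an opponent's variable appears in [DH08]. Simulating a tape by local changes in a narrow strip follows Wrochna [Wro18] and van der Zanden [vdZ15]. The observation that deterministic steps may safely be made reversible goes back to Lewis and Papadimitriou [LP82].

**Our contribution.** We strengthen the theorem of [CM26] in three ways, all achieved by the same positions.

1. *One type besides the Queen suffices.* Hardness holds when each player has one Queen and $n-1$ Grasshoppers, so that stacks never form. With no other type at all, the game has only two pieces.
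2. *The exponent is linear.* The game can be solved in time $2^{O(n)}$, and every deterministic algorithm needs time $2^{\Omega(n)}$ for infinitely many $n$ (Theorem 4.4).
3. *The positions are reachable* from the empty table (Theorem 5.1).

Arbitrary further pieces may be added to the inventory (Corollary 4.5). We also settle the normal-play question, with Black owning just two edges (Theorem 6.1).

## 2 Preliminaries

### 2.1 The target problem: single-Queen $n$-Hive

We use the model of [CM26] and recall the rules we need. Cells are pairs $(q,r)\in\mathbb Z^2$. Two cells *touch* if their difference is $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. A *column* has constant $q$. A *row* has constant $r$, called its *height*.

On each turn a player places a reserve piece or moves a piece. A player passes only when no legal action exists.

- **Placement.** Except on a player's first turn, a new piece must touch a friendly piece and no opposing piece. The Queen must be placed by the fourth turn, and a player cannot move before placing it.
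- **One Hive.** A piece whose removal disconnects the occupied cells is a *cut piece*. It cannot move, and a Pillbug cannot relocate it.
- **Queen.** It slides to a touching empty cell, provided exactly one of the two cells touching both origin and destination is occupied.
- **Grasshopper.** It jumps in a straight line over one or more consecutive pieces, to the first empty cell.

A player whose Queen has six occupied neighbours loses. Simultaneous losses and infinite plays are draws. Other piece types will occur only as cut pieces.

**Definition 2.1.** In *single-Queen $n$-Hive* we are given an explicit inventory of $n$ pieces, common to both players and containing one Queen, and a game state with both Queens placed. We must decide whether White can force a win.

### 2.2 The source problem: alternating machines

**Theorem 2.2** (Chandra, Kozen, and Stockmeyer [CKS81]). *For $S(m)\ge m$, a language is accepted by an alternating Turing machine in space $O(S)$ if and only if it is decidable in deterministic time $2^{O(S)}$.*

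Fix an alternating machine $M$ with one tape, whose cells $0,\dots,s-1$ include two end markers. Constants may depend on $M$. We assume the following normal form.

- In a *choice state* $p$, with the head on cell $0$, White selects $x\in\{0,1\}$ and then Black selects $y\in\{0,1\}$. The state becomes $\operatorname{next}(p,x,y)$, and nothing else changes.
- Every other step is deterministic and moves the head by one cell.
- The machine accepts with its head on cell $0$, in a state without transitions.

To obtain this form, let the machine mark its current cell and visit cell $0$ whenever it branches or accepts. A configuration is *winning* if White can force acceptance from it. Thus $M$ accepts exactly when its initial configuration is winning.

### 2.3 Overview of the proof

**Two bits for Black.** We first build a game in which White carries out the whole computation, while Black controls only two bits. The first bit supplies the choices $y$ and prevents White from profiting by running the machine backwards. The second gives Black a waiting move. White wins by locking both, which is possible only after acceptance. White's other moves are not subject to any race, so they can be spread over a planar network of very simple gadgets.

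**Two sides that must not touch.** We then realize this network by Grasshoppers. The hive consists of two interleaved *sides*, North and South, joined by a bridge of three pieces. Each player has a Grasshopper on the bridge, aimed at the last empty neighbour of the opposing Queen. Both are cut pieces as long as the sides do not touch.

**Terminology.** A move that lands a piece next to the opposite side is a *contact*. It releases the bridge, so the opponent wins immediately. We arrange that every legal Hive move is either a move of the network or a contact.

## 3 The reduction: networks and gadgets

### 3.1 Networks and bits

A *gadget* has finitely many *ports* and a finite undirected graph of *states*. Each state *claims* some ports. A *network* consists of gadgets and *wires*. A wire joins two ports of different gadgets, and each port has at most one wire. A port without a wire is *open*.

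A configuration gives each gadget a state. It is *legal* if no wire is claimed at both ends. Players alternately move one of their own gadgets to an adjacent state, preserving legality. White starts, and a player with no move loses.

A *token* is a gadget whose states are pairwise adjacent. To make two states of different tokens *conflict*, we wire together two new ports claimed only by those states. We use five small gadgets, whose states are written as the sets they claim.

| Gadget | States | Adjacency |
|---|---|---|
| link | $\{a\},\ \{b\}$ | token |
| fork | $\{a\},\ \{b,c\}$ | token |
| OR | $\{a\},\ \{b\},\ \{c\}$ | token |
| selector | $\{a\},\ \{m\},\ \{c\}$ | path, in this order |
| turn | $\{a,m\},\ \{a,c\},\ \{m,c\}$ | path, in this order |

A *bit* consists of a Black link, whose two states are the *values* $0$ and $1$, and two White tokens $\rho_0,\rho_1$ called *readers*. A reader is *off* or *on*, and $\rho_y$ being on conflicts with the value $1-y$. Hence $\rho_y$ can be switched on only when the value is $y$, and it then *locks* the bit.

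All our networks have exactly two bits, and White owns every gadget except their two links. No wire joins two readers. Readers start off, and the initial values are arbitrary.

**Definition 3.1.** A *plan* for White is a finite decision tree with two kinds of step:

- a move that does not switch on a reader;
- a *reading* of a bit whose readers are both off, allowed when no White gadget obstructs switching on either reader. White switches on the reader matching the current value, and the plan branches on that value.

The plan is *winning* if every branch ends with both bits locked. We say that Black *holds* if Black has a strategy that always leaves Black a move, even when White is allowed to pass.

Black's moves affect only the outcomes of readings, so a winning plan wins the game. If Black holds, White cannot win.

### 3.2 Simulating the machine

**Lemma 3.2.** *There is a network consisting of two bits and tokens $V_i,G_i$ $(0\le i<s)$, each of bounded size, in which White has a winning plan if $M$ accepts and Black holds otherwise. Wires join only tokens whose indices differ by at most two, where the bits have index $0$.*

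*Proof.* Write a configuration of $M$ as a word of length $s$, with the symbol $[p,\sigma]$ under the head. We define an undirected graph $\Gamma$ on configurations and intermediate words, in which each edge changes one symbol.

A deterministic transition $\delta$ that reads $\sigma$ in state $p$, writes $\sigma'$, and moves right into state $p'$ gives paths that change two consecutive cells through

$$[p,\sigma]\,\tau,\qquad [p,\sigma]\,\tau^\delta,\qquad \sigma'\,\tau^\delta,\qquad \sigma'\,[p',\tau].$$

Left moves are symmetric. A choice gives paths along which cell $0$ contains

$$[p,\vdash],\qquad \langle p,x\rangle,\qquad \langle p,x,y\rangle,\qquad [\operatorname{next}(p,x,y),\vdash],$$

where $\vdash$ is the left end marker. We give the middle edge of this path the *label* $y$, and call its two endpoints *special*.

The *window* of an edge that changes cell $i$ records the two symbols it exchanges and the other symbols within distance two of $i$. Suppose that a vertex of $\Gamma$ agrees with such a window. Then it contains a symbol other than an ordinary tape symbol within distance one of $i$. Such symbols occupy at most two adjacent cells of any vertex, so all of them lie in the window. The tape symbols outside the window play no role. Hence performing the exchange follows an edge of $\Gamma$, with the same label as the window.

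*The network.* The states of $V_i$ are the symbols that can occur in cell $i$. The token $G_i$ has a state "keep $\alpha$" for each such symbol, conflicting with all other states of $V_i$. It also has a state for each window at $i$, conflicting with every state of $V_{i-2},\dots,V_{i+2}$ that disagrees with the window. We add these conflicts for the readers.

- A window with label $y$ conflicts with $\rho_y$ of the first bit being off.
- A reader of the first bit may be on only if $V_0$ shows $\langle p,x\rangle$, $\langle p,x,y\rangle$, or the accepting head symbol.
- A reader of the second bit may be on only if $V_0$ shows the accepting head symbol.

Initially the $V_i$ spell the initial configuration, and each $G_i$ keeps the current symbol. A change of $V_i$ requires $G_i$ to be at a window allowing both symbols, so the word always moves along edges of $\Gamma$. Conversely, White can follow any unlabelled edge, with all readers off, by setting $G_i$, changing $V_i$, and resetting $G_i$.

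*If $M$ accepts.* White follows a strategy that forces acceptance. At $\langle p,x\rangle$, White reads the first bit, follows the edge labelled by its value, and switches the reader off. After acceptance, White reads both bits. This is a winning plan.

*If $M$ does not accept.* Associate a configuration with each vertex of $\Gamma$. A configuration is associated with itself, and the intermediate words of a deterministic step with its source. The word $\langle p,x\rangle$ is associated with the configuration before the choice, and $\langle p,x,y\rangle$ with the one after it. Call a vertex *good* if its configuration is not winning.

Unlabelled edges preserve goodness in both directions, since a deterministic step does not change the winner. Call an edge at a good vertex *dangerous* if its other endpoint is not good. A good vertex has at most one dangerous edge. Indeed, at $\langle p,x\rangle$ some choice of $y$ is good, and $\langle p,x,y\rangle$ has only one labelled edge.

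Black maintains the following invariant at the start of White's turn: the word is good, and if it has a dangerous edge with label $y$, then the first bit has value $1-y$. This holds initially. Under the invariant, $\rho_y$ is off and the dangerous window is unavailable, so the word is still good after White's move. In particular it is not accepting, and the second bit is unlocked.

Suppose White has just moved to a word with a dangerous edge labelled $y$. There are two cases.

- White used a labelled edge. That edge is not dangerous, so its label is $1-y$. The first bit therefore already has value $1-y$.
- White used an unlabelled edge. The previous word was a non-accepting configuration, so both readers are off. Black flips the first bit if its value is $y$.

Whenever Black does not need to flip the first bit, Black flips the second. Thus Black holds. ∎

### 3.3 Plane networks

A network of White gadgets *implements* a token if the token's ports are identified with open ports of the network, now called *external*, and:

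1. every legal configuration claims all the external ports claimed by some state of the token;
2. for each state $i$ there is a legal configuration $z_i$ whose external claims are exactly those of $i$;
3. White can move from $z_i$ to $z_j$ while claiming only external ports claimed by $i$ or $j$.

**Lemma 3.3.** *The following operations, which leave the wires of Black's links untouched, preserve both the existence of a winning plan and the property that Black holds.*

(i) *Choose ports of one White gadget that are claimed by exactly the same states. Replace them by one port, wired to a new two-state token. One state of the token claims this new wire, and the other claims all the old wires. For a single port, this subdivides a wire by a link.*

(ii) *Cut two wires and attach the four loose ends to a new* crossing token. *Each of its four states claims one end of each wire.*

(iii) *Replace a White token other than a reader by an implementation.*

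*Proof.* In (i) and (ii), start the new token in any legal state. Whenever the plan is about to claim an old wire, or to make a reading that might claim it, the opposite end is unclaimed. White first moves the new token towards that end. For Black's strategy, ignore the new token. No old wire can be claimed at both ends, and moves of the new token become passes.

In (iii), start in $z_i$, where $i$ is the token's initial state. White replaces each move of the token by a sequence from condition 3. For Black's strategy, use condition 1 to associate a state with every configuration of the implementation, associating $i$ with the initial one. Legal configurations remain legal, and each White move becomes one move or a pass.

In all cases Black has the same moves as before. ∎

Attaching a link to an open port, or adding an isolated link, is also harmless.

**Lemma 3.4.** (i) *A token has a plane implementation by links, forks, and ORs if each port is claimed by one state and the ports of each state are consecutive in cyclic order. So does a crossing token whose two wires cross.*

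(ii) *An OR has a plane implementation by two selectors and a fork.*

(iii) *A turn implements a link with ports $a,c$.*

*Proof.* (i) For $k$ states, take as a *core* a tree of $k-2$ ORs with $k$ outer ports, or a link if $k=2$. The ORs make $k-2$ claims and there are only $k-3$ inner wires, so an outer port is always claimed. To select outer port $i$, point every OR towards it. To change from $i$ to $j$, redirect the ORs on the path between them, starting at $j$.

A fork passes claims outwards. With $a$ facing the core it duplicates a claim, and with $b,c$ facing the core it merges two claims. For the first kind of token, join core port $i$ to the ports of state $i$ by a tree of duplicating forks. For a crossing token, list the states cyclically as NE, SE, SW, NW. Duplicate each claim, and merge neighbouring copies into the ports E, S, W, N. Both arrangements are plane and satisfy condition 1.

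In $z_i$, exactly the forks downstream of core port $i$ point outwards. To reach $z_j$, turn the forks downstream of $j$ outwards, outermost first. Then switch the core, and turn the remaining forks inwards, innermost first.

(ii) Wire together the $m$ ports of the two selectors, and wire their $c$ ports to the ports $b,c$ of the fork. The three $a$ ports are external. The selectors cannot both be at $m$, and a selector at $c$ forces the fork outwards. This gives condition 1.

The three configurations are $(a,m)$ and $(m,a)$ with the fork inwards, and $(c,c)$ with the fork outwards. With the fork outwards during the second sequence, they are connected by

$$(a,m),\ (a,a),\ (m,a)\qquad\text{and}\qquad (a,m),\ (a,c),\ (m,c),\ (c,c),$$

together with the mirror image of the latter.

(iii) Leave $m$ open, and use the states $\{a,m\}$ and $\{m,c\}$. ∎

**Corollary 3.5.** *The conclusion of Lemma 3.2 about plans and holding is achieved by a plane network of links, forks, and ORs, in which the readers are forks. Its drawing is a chain of $O(s)$ rectangular blocks from a fixed finite list. The cyclic order of the four outer ports of each bit may be prescribed.*

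*Proof.* Apply Lemma 3.3(i) to the readers, adding an open port where necessary. Each reader then has one *off port* and one *on port* besides its wire to Black's link, so it is a fork.

Draw $V_i,G_i$ in the $i$th rectangle, with ports grouped by state. Draw each bit in the first rectangle, as a box without crossings and with the prescribed port order. Wires extend over at most two rectangles, and all but boundedly many rectangles can be given the same drawing. Replace the crossings using Lemma 3.3(ii), and implement the tokens using Lemma 3.4(i). ∎

### 3.4 Sliders and hoppers

We now turn to Hive. A *wall* is an occupied column segment. Walls are eight cells apart and belong alternately to North and South. Everything attached to a wall belongs to its side, and the space between consecutive walls is a *gap*. All pieces in this subsection are Grasshoppers.

A *run* is an occupied row segment that crosses one wall and extends at least two cells on each side. Its two extreme cells are its *ends*.

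**Sliders.** A *slider* is a run with one additional piece, its *marker*. The marker occupies one of the two *terminals*, the cells just beyond the ends. The cells just beyond the terminals are the *overshoot cells*. A slider represents a link or a fork, with one terminal for each state. The marker has the colour of the gadget's owner.

The marker's only jump takes it to the other terminal. The end next to the marker is a cut piece. The other end has one jump, over the run and the marker to an overshoot cell.

The following patterns are written for walls at $q=0$ and $q=8$. They may be translated, or rotated by a half-turn.

**Open ports.** A slider on the left wall has terminal $(6,0)$. Its overshoot cell $(7,0)$ touches the right wall.

**Joints.** A slider on the left wall has terminal $(4,0)$. It faces either one slider of the right wall, with terminal $(5,0)$, $(4,1)$, or $(5,-1)$, or two sliders, with terminals $(4,1)$ and $(5,-1)$. The double joint represents the ports $b,c$ of a fork.

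In each case $(4,0)$ touches the facing terminals, and no other cells of the opposing sliders touch. The overshoot cell $(5,0)$ touches the facing end, which is $(6,0)$, $(5,1)$, or $(6,-1)$. The facing overshoot cells $(4,0)$, $(3,1)$, and $(4,-1)$ all touch the end $(3,0)$.

**Hoppers.** A *hopper* on the wall $q=0$ uses the three cells

$$a=(-1,0),\qquad m=(1,0),\qquad c=(-1,2).$$

With one White marker it represents a selector, and with two it represents a turn. The occupied cells are the claimed ports.

The wall $q=-8$ carries sliders with terminals $(-2,0)$ and $(-2,3)$, which touch $a$ and $c$ respectively. The wall $q=8$ carries a slider with terminal $(2,0)$, which touches $m$. It also carries two *posts*, runs without markers occupying $2\le q\le14$ at heights $\pm2$.

```text
    Double joint                    Hopper

                          r= 3       + + o . # . . . .
r= 1    . x o + + +       r= 2      . . . c # x + + +
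r= 0   # # o x . .        r= 1     . . . . # . . . .
r=-1  . . x o + +         r= 0    + + o a # m o + +
                          r=-1   . . . . # . x . .
     2 <= q <= 7          r=-2  . . . . # x + + +

                                   -4 <= q <= 4
```

*Figure 1. The symbols `#` and `+` denote pieces of opposite sides, `o` denotes a terminal, and `x` denotes a landing cell that gives a contact.*

Each hopper cell touches two wall cells and no other fixed piece. The table lists every jump.

| From | Over | Landing | Landing if that cell is occupied |
|---|---|---|---|
| $a$ | $(0,0)$ | $m$ | $(2,0)$ |
| $a$ | $(0,-1)$ | $(1,-2)$ | never occupied |
| $m$ | $(0,0)$ | $a$ | $(-2,0)$ |
| $m$ | $(0,1)$ | $c$ | $(-2,3)$ |
| $c$ | $(0,1)$ | $m$ | $(2,-1)$ |
| $c$ | $(0,2)$ | $(1,2)$ | never occupied |

In a legal configuration, each terminal in the last column is empty when the jump in question occurs, because the hopper cell next to it is occupied. Each of these terminals touches the end of its slider. The cells $(1,\pm2)$ and $(2,-1)$ touch the ends of posts. Thus every landing outside $\{a,m,c\}$ is a contact.

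The overshoot cells of the three sliders are $a$, $(-1,3)$, and $m$, all touching the hopper's wall. An end of a post jumps to $(1,\pm2)$ or $(15,\pm2)$, again touching a wall of the opposite side.

**Separation.** A *layout* is an arrangement of these patterns subject to two conditions.

- Runs entering the same gap differ in height by at least two, unless they face each other in a joint.
- In the two gaps beside a hopper, no run or hopper cell other than those just described has relative height between $-4$ and $5$.

These conditions exclude additional adjacencies and keep the listed landing cells free. We have therefore proved the following.

**Lemma 3.6.** *In a layout, the two sides touch exactly when the encoded configuration is illegal. From a legal configuration, every legal network move is a jump of a marker. Every other jump of a marker, of a slider end not next to its marker, or of an end of a post is a contact.*

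### 3.5 Geometric embedding

**Lemma 3.7.** *After operations that preserve winning plans and holding, the network of Corollary 3.5 has a layout on $O(s)$ walls within a bounded range of heights. It can be constructed in polynomial time.*

*Proof.* Replace the ORs using Lemma 3.4(ii). A fork is represented by a slider and a double joint with two links. A selector or turn is represented by a hopper with three links. At a hopper, continue the wire at $m$ horizontally until it has passed the posts.

For a bit, put Black's slider on wall $j$ at height $0$, and White links on that wall at heights $\pm2$. Put $\rho_0$ on wall $j-1$ at height $1$, in a double joint with heights $0$ and $2$. Put $\rho_1$ on wall $j+1$ at height $-1$, in a double joint with heights $0$ and $-2$. Continue the two White links horizontally. This is the port order that we prescribe in Corollary 3.5.

Deform each block so that its gadgets have these forms and its wires are polygonal, with no vertical segments. Wherever a wire reverses its horizontal direction, insert a turn, with a link attached to its open port $m$. This is allowed by Lemmas 3.3 and 3.4(iii). Stretch the drawing horizontally until all slopes have absolute value below $1/2$, and enlarge it until the separation conditions hold outside the local patterns.

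Now follow each wire by one link per wall, rounding heights to integers. Consecutive heights differ by $-1$, $0$, or $1$, which are the three single joints. There are finitely many blocks, so one choice of scale works for all of them, and each uses boundedly many walls. ∎

Place the walls at $q=16,24,\dots,8k$, where $k=O(s)$. We may assume that the first and last walls carry nothing, and that Black's two sliders are at least three walls apart. Choose a constant $h\ge24$ such that the layout lies within $|r|\le h-8$.

## 4 The frame, the royal region and correctness

### 4.1 Spines and hooks

Let $q^*=8k+8+\ell$, where $\ell\ge0$ will be chosen later. The North *spine* consists of the cells $(q,h)$ with $-8\le q<q^*$. The South spine consists of the cells $(q,-h)$ with $-8<q\le q^*$.

For each $q\in\{-8,8,16,\dots,8k,q^*\}$, fill all cells $(q,r)$ with $|r|<h$ except one, at the following height $t$.

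| Column | $-8$ | $8$ | North wall | South wall | $q^*$ |
|---|---|---|---|---|---|
| $t$ | $7$ | $-7$ | $-h+1$ | $h-1$ | $0$ |

The part above $t$ is attached to the North spine, and the part below $t$ to the South spine. For a wall, one of these parts is empty. End each nonempty part with a two-cell *hook*:

$$\text{upper part: }(q-1,t+1),\ (q-2,t+2);\qquad \text{lower part: }(q+1,t-1),\ (q+2,t-2).$$

The second cell of a hook is its *tip*. The tip has one neighbour and one jump, which lands on $(q,t)$. This cell touches both $(q,t+1)$ and $(q,t-1)$, so the jump is a contact.

### 4.2 The royal region

Fill the cells $(0,r)$ for $|r|\le12$. Put White's Queen on $(0,12)$ and Black's Queen on $(0,-12)$. Around each Queen add four *arms*, formed by the cells at offsets

$$(j,0)\quad\text{and}\quad(j,-j),\qquad 1\le|j|\le6.$$

Each Queen now has five occupied neighbours and cannot slide. The empty neighbours are $(0,13)$ and $(0,-13)$.

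Add two *beams*: the cells $(j,3)$ for $-7\le j\le-1$, and the cells $(j,-3)$ for $1\le j\le7$. The first joins column $0$ to the lower part of column $-8$. The second joins it to the upper part of column $8$.

The *bridge* consists of $(0,-1)$, $(0,0)$, and $(0,1)$. The part of column $0$ above the bridge, with its arms and beam, belongs to South. The part below belongs to North. The bridge is the only connection between the sides. It carries a White Grasshopper on $(0,1)$ and a Black Grasshopper on $(0,-1)$.

The end of an arm has one jump, across the Queen and the opposite arm. Around White's Queen, the four landings are

$$(7,12),\qquad(-7,12),\qquad(7,5),\qquad(-7,19).$$

Each touches the upper part of column $8$ or $-8$. These parts belong to North, so all four jumps are contacts. The same holds around Black's Queen, by a half-turn about the origin.

### 4.3 Assembly and unused pieces

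Let $N$ be the number of pieces when $\ell=0$. Since $h$ is constant, $N=O(s)$. An isolated link adds eleven pieces, so we may assume that $N$ is even.

Take any inventory of $n$ pieces containing one Queen and at least $N$ Grasshoppers. Set $\ell=n-N/2$, so that exactly $2n$ cells are occupied. The *extension* consists of the $2\ell$ spine cells with $8k+4\le q<8k+4+\ell$.

Black owns the following pieces, and White owns all others:

- the Grasshopper on $(0,-1)$ and the markers of the two Black links;
- the pieces $(0,r)$ with $r\le-6$, and the arms of Black's Queen;
- two *tails*, each consisting of a final stretch of one spine, starting inside the extension, together with the attached part of column $q^*$ and its hook.

Suppose White has $W$ pieces outside the extension, so that $2\le W\le N<n$. Then $0\le n-W\le2\ell-2$, and we can choose the tails to leave exactly $n-W$ extension cells White. Each player now owns $n$ pieces.

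Put all pieces other than Queens and Grasshoppers in the extension, keeping a Grasshopper on the first cell of each tail. There is room because each player has at least $N$ Grasshoppers. Every remaining cell holds a Grasshopper. White is to move.

### 4.4 Deviations

**Lemma 4.1.** *Suppose the position encodes a legal network configuration.*

(i) *Every legal Hive move is a legal network move or a contact.*

(ii) *Each player has a legal Hive move.*

(iii) *After a contact, the opponent can win in one move.*

*Proof.* Consider the adjacency graph of the pieces. Its straight segments and hooks are joined in a tree pattern. Where a run, beam, or hopper marker meets a column, or a column meets a spine, the junction may form a triangle. The separation conditions ensure that no two of these triangles share an edge. Consequently, the 2-connected blocks are edges, triangles, and the two blocks formed by a Queen and its five neighbours.

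Every piece in a junction triangle, except a hopper marker, has a further edge outside that triangle. Every neighbour of a Queen continues into an arm or along column $0$. Hence the only pieces that are not cut pieces are:

- the markers;
- slider ends not next to their markers, and the ends of posts;
- the tips of hooks and the ends of arms;
- the two Queens.

The Queens cannot slide. Lemma 3.6 and Sections 4.1 and 4.2 cover all the other pieces in this list. Extension pieces and their neighbours are cut pieces, so no Pillbug ability is available there. The reserves are empty. This proves (i).

Each player owns a marker, and a marker can always jump. This proves (ii).

In a contact, the moving piece is not a cut piece, so its side stays connected without it. Its landing cell touches both the last piece it jumped over and the opposite side. The sides are therefore connected without the bridge, and neither Grasshopper on $(0,\pm1)$ is a cut piece. The move has not changed column $0$ or any neighbour of a Queen. If White made it, Black jumps from $(0,-1)$ to $(0,13)$ and wins. If Black made it, White jumps from $(0,1)$ to $(0,-13)$ and wins. ∎

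### 4.5 Correctness and complexity

**Theorem 4.2** (Correctness of the reduction). *White can force a win in the constructed position if and only if $M$ accepts.*

*Completeness.* If $M$ accepts, White follows the winning plan. If Black makes a contact, White wins by Lemma 4.1(iii). Otherwise both bits eventually become locked. Black cannot pass, by Lemma 4.1(ii), and must therefore make a contact. ∎

*Soundness.* If $M$ does not accept, Black follows a holding strategy. Network moves never surround a Queen. Either play continues forever, or White makes a contact and loses. ∎

**Lemma 4.3.** *Single-Queen $n$-Hive can be decided in time $2^{O(n)}$.*

*Proof.* Up to translation, the occupied cells are described by a depth-first walk around a spanning tree. This walk has fewer than $4n$ steps, each in one of six directions. Listing the stacks in order of first visit takes another $O(n)$ bits. The reserves are then determined. The player to move, and the record of the preceding turn required by the Pillbug rules, take $O(\log n)$ bits.

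There are thus $2^{O(n)}$ states, and their moves can be generated in polynomial time. Backward induction from the states won by White solves the game in time polynomial in the number of states. ∎

**Theorem 4.4.** *Single-Queen $n$-Hive is EXPTIME-complete. It is decidable in time $2^{O(n)}$, and there is a constant $c>0$ such that no deterministic algorithm decides it in time $O(2^{cn})$. Both lower bounds hold when each player has one Queen and $n-1$ Grasshoppers, all already placed.*

*Proof.* Lemma 4.3 gives the upper bound. For the lower bounds, use the inventory with one Queen and exactly $N$ Grasshoppers, so that $n=O(s)$.

By Theorem 2.2, every language in EXPTIME has an alternating machine with polynomial $s$. Our construction takes polynomial time, so Theorem 4.2 gives EXPTIME-hardness.

By the time hierarchy theorem [HS65], some language $L$ is decidable in time $O(2^{3m})$ but not $O(2^m)$, where $m$ is the input length. Theorem 2.2 gives a machine for $L$ with $s=O(m)$. Our reduction therefore has $n\le Km$ for a constant $K$. An algorithm for Hive running in time $O(2^{n/(2K)})$ would decide $L$ in time $O(2^{m/2})$, a contradiction. ∎

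**Corollary 4.5.** *Let $I_1,I_2,\dots$ be single-Queen inventories such that $I_g$ contains at least $g$ Grasshoppers and can be listed in time polynomial in $g$. Hive restricted to these inventories is EXPTIME-complete. If $I_g$ has $O(g)$ pieces, its time complexity is $2^{\Theta(n)}$.*

*Proof.* Use $I_N$ in Section 4.3 and repeat the preceding proof. ∎

For example, this applies to any number of copies of the standard set, with or without expansions, keeping one Queen per player. Theorem 4.4 also transfers to the two multi-Queen variants of [CM26], in which a player loses when one, or all, of their Queens are surrounded. They contain the single-Queen instances, and the proof of Lemma 4.3 is unchanged.

## 5 Reaching the position from the empty table

**Theorem 5.1.** *The lower bounds in Theorem 4.4 and Corollary 4.5 hold for positions reachable from the empty table by legal play.*

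*Proof.* The initial values of the bits are irrelevant, so it suffices to reach the position of Section 4.3 with Black's markers on either terminal. The players cooperate in four stages. Neither Queen is ever surrounded.

*The opening.* White places a Grasshopper on $(0,0)$, and Black places one on $(0,-1)$. White places a Grasshopper on $(0,1)$, and Black places the Queen on $(-1,-1)$. Until further notice, Black waits by sliding the Queen between $(-1,-1)$ and $(-1,0)$. White places the Queen on $(1,1)$, places a Grasshopper on $(0,2)$, and jumps it to $(0,-2)$.

*The skeleton.* White now places the following pieces, each next to an earlier White piece:

- the rest of column $0$ from height $-5$ to $11$, and both beams;
- column $-8$ from its beam down to the South spine, and column $8$ from its beam up to the North spine;
- the White stretches of the spines to the right of these two columns;
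- the run of each Black slider, and its wall from the spine to that run.

None of these placements touches a Black piece. The skeleton encloses no empty cell, and its segments are at distance at least three except near their junctions. Checking the $60^\circ$ and $120^\circ$ junctions shows that it has no gap too narrow for a slide. A Queen can therefore travel around its entire boundary.

*Black's pieces.* White now waits by sliding the Queen between $(1,1)$ and $(1,0)$. Black's Queen avoids this place by going the other way round.

Exactly five Black pieces remain that must touch White pieces: the two markers, the first cell of each tail, and $(0,-6)$. We use the right terminals for the markers. Each of these five cells $y$ extends a straight White segment by one cell.

For the first four, Black's Queen travels to $x=y+(0,-1)$. For $y=(0,-6)$, which is treated last, it travels to $x=(1,-6)$. In every case $x$ touches the segment, whereas $2x-y$ touches no White piece. Black places a Grasshopper on $2x-y$ and jumps it over the Queen to $y$.

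Black then extends column $0$ down to $(0,-11)$, slides the Queen to $(0,-12)$, and places the arms and the rest of the tails. These placements touch only Black pieces.

*Completion.* Black now waits by jumping one marker back and forth along its run. White slides the Queen to $(0,12)$ and places all remaining pieces. Each can be placed next to an earlier White piece. None touches a Black piece: the fixed White neighbours of Black pieces are already in the skeleton, and all readers are off. After Black's last waiting move, White is to move in the required position. ∎

## 6 Constraint Logic under normal play

An *AND/OR constraint graph* is a cubic graph with red and blue edges. An OR vertex has three blue edges, at least one of which must point inwards. An AND vertex has one blue and two red edges. Either its blue edge or both its red edges must point inwards.

Each edge belongs to one player, and a move reverses an owned edge while preserving these conditions. Under *normal play* there are no passes or target edges. The first player unable to move loses, and infinite play is a draw.

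**Theorem 6.1.** *Deciding whether White can force a win under normal play is EXPTIME-complete on planar AND/OR constraint graphs, even when Black owns exactly two edges.*

*Proof.* Membership follows by backward induction. For hardness, start from the network of Corollary 3.5, treating each link outside the bits as a fork with an open port. Replace wires between different gadgets or bits by White blue edges, and ORs by OR vertices.

*Open ports.* Attach a *terminator* to each open port. Take $K_4$, subdivide one edge, and join the new vertex to the port. All five vertices are ORs. Orienting a Hamiltonian cycle satisfies them independently of the attaching edge.

*Forks.* A *ring* is a cycle of AND vertices joined by red edges. Two consecutive vertices of a ring cannot both have outward blue edges. A vertex can release its blue edge whenever both neighbours have inward blue edges, by first taking its two red edges.

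Replace a fork by the ring $(b,a,c,z)$. The blue edges of $a,b,c$ are its ports, and that of $z$ leads to a terminator. Either $a$, or both $b$ and $c$, must have inward blue edges.

*Bits.* Replace a bit by the ring $(v_0,u_0,u_1,v_1,z)$, again with a terminator at $z$. The blue edges of $u_y$ and $v_y$ are the off and on ports of $\rho_y$, and we prescribe this port order in Corollary 3.5. Black owns the red edge $u_0u_1$, which points to $u_y$ when the value is $y$. White owns all other edges. If the blue edge of $u_y$ points outwards, then the value is locked at $y$ and the blue edge of $v_y$ points inwards.

The resulting graph is planar. Call a gadget state *supported* if all the edges it claims point inwards. For $\rho_y$ being on, this includes the requirement that the value be $y$. By the observations above, every gadget has a supported state in every legal orientation. Choose an initial orientation that supports the initial configuration and has the blue edge of every $z$ pointing inwards.

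*Completeness.* White follows the plan, keeping the current states supported and the blue edges of the vertices $z$ inwards. Before a move, White turns each newly claimed edge inwards. The gadget at its other end does not claim it, and can release it as described above.

For a reading, White first turns the blue edges of $v_0,v_1$ inwards and each red edge $v_yu_y$ towards $u_y$. White can then lock either value $y$ in one move, by reversing the blue edge of $u_y$. That edge stays outwards until the plan switches the reader off. At the end of the plan, Black cannot move.

*Soundness.* Black keeps track of one supported state for each gadget, changing it only when it loses support. These states form a legal network configuration. A White reversal removes support from at most one gadget, so it corresponds to one network move or a pass. If the holding strategy flips a bit, both its readers are off. The blue edges of $u_0,u_1$ then point inwards, and Black can reverse $u_0u_1$. Thus Black always has a move. ∎

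## 7 Conclusions

Queens and Grasshoppers are enough to make single-Queen Hive EXPTIME-complete, on reachable positions and with time complexity $2^{\Theta(n)}$. Neither climbing nor a long punishment is needed: one bridge between two interleaved sides refutes every deviation in a single move. In the constructed positions, only two Black pieces ever have a move that does not lose at once.

We have not classified all piece sets. Our theorem covers every set containing the Grasshopper, but the complexity of the game with only Ants, only Beetles, or only Spiders besides the Queens remains open. The network of Section 3.3 does not depend on the Grasshopper, so one possible approach is to realize its gadgets with each of these types.
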